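# Fourier multipliers of bounded quadratic variation near $L^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the sharp weak $L\log^{\tau/2}L$ estimate for $R_2$ multipliers of lacunary order $\tau$ to a strictly larger class, and find the exact logarithmic variation threshold for this estimate. We also show that $V_2$ multipliers of order $\tau$ map $L\log^rL$ locally to $L^{1,\infty}$ if and only if $r>\tau/2$. For $\tau=1$ this disproves a conjecture of Tao and Wright, and shows that its Orlicz part fails only by a power of $\log\log$. In their Hölder model case we find the exact power.

## 1. Results

Let $\Lambda_1=\{\pm[2^k,2^{k+1})\}$. Obtain $\Lambda_\tau$ by splitting each interval of $\Lambda_{\tau-1}$ into dyadic intervals whose length equals their distance to its complement. Fix $\tau\ge1$; constants may depend on $\tau$. Write $m(D)f=(m\hat f)^\vee$, $e(t)=e^{2\pi it}$, and
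$$\Phi_b(t)=t\log^{\tau/2}(e+t)\,(\log\log(e^e+t))^b,\qquad \Phi=\Phi_0 .$$
For $b\ge0$ we study the estimate
$$|\{|m(D)f|>\alpha\}|\lesssim\int_{\mathbb R}\Phi_b(|f|/\alpha),\qquad f\in L^2,\ \alpha>0.\tag{$W_b$}$$

On an interval $L$, consider functions with $|m|\le1$ satisfying one of the following conditions.

- $R_2$: $m$ is a countable convex combination of functions $\sum_Kc_K1_K$, with disjoint intervals $K$ and $\sum|c_K|^2\le1$.
- $V_2^a$: $\sum_i\Psi_a(|m(\xi_{i+1})-m(\xi_i)|)\le1$ for all increasing sequences, where $\Psi_a(t)=t^2\log^a(e+1/t)$. The usual class $V_2$ is $V_2^0$.
- $C^{1/2}$: $|m(\xi)-m(\eta)|^2\le|\xi-\eta|/|L|$.
- $Q_2$: there are a nondecreasing $\nu:L\to[0,1]$ and constants $c_I$ such that
$$\sum_{I\ni\nu(\xi)}\frac{|m(\xi)-c_I|^2}{|I|}\le1\quad\text{for a.e. }\xi\in L.$$
Here $I$ runs over the intervals $[k2^{-n},(k+2)2^{-n}]$, with $k\in\mathbb Z$ and generation $n\ge0$.

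A multiplier belongs to one of these classes, *of order $\tau$*, if a fixed nonzero multiple of it satisfies the condition on every $L\in\Lambda_\tau$.

**Previous results.** Coifman, Rubio de Francia and Semmes [CRS] proved that $V_2$ multipliers of order 1 are bounded on $L^p$, $1<p<\infty$. Król [K] extends this to general Littlewood–Paley partitions.

For $R_2$, Tao and Wright [TW] proved the local form of $(W_0)$ when $\tau=1$. Bakas, Ciccone, Parissis and Vitturi [BCPV] proved $(W_0)$ for every $\tau$, with $\tau/2$ optimal. Later work treats general singular sets [BCDFPV] and several parameters [BP], within classes of $R_2$ type.

For the larger class $V_2$, Tao and Wright [TW, §8] conjectured the bounds $H^1\to L^{1,\infty}$ and, locally, $L\log^{1/2}L\to L^{1,\infty}$. They proposed $C^{1/2}$ as a model case. I know of no earlier resolution of either question.

**Theorem 1.**

(a) Every $Q_2$ multiplier of order $\tau$ satisfies $(W_0)$.

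(b) $Q_2$ contains $R_2$ and every $V_2^a$ with $a>1$, whereas $V_2^2\not\subset R_2$.

(c) Some $V_2^1$ multiplier of order $\tau$ fails $(W_0)$.

Thus (a) strictly strengthens the main theorem of [BCPV], and $(W_0)$ holds throughout $V_2^a$ exactly when $a>1$.

**Theorem 2.** Every $V_2$ multiplier of order $\tau$ satisfies $(W_{10})$.

**Theorem 3.** All $C^{1/2}$ multipliers of order $\tau$ satisfy $(W_b)$ if and only if $b\ge1$. Moreover, some Hölder-$\frac12$ multiplier supported in $[1,2]$ does not map $H^1$ to $L^{1,\infty}$.

The counterexamples to $(W_b)$ are local. Hence **all $V_2$ multipliers of order $\tau$ map $L\log^rL$ locally to $L^{1,\infty}$ if and only if $r>\tau/2$.** The optimal $b$ for $V_2$ lies in $[1,10]$; I do not determine it.

Below, $\mathcal M$ is the Hardy–Littlewood maximal operator, $B(\xi,r)=[\xi-r,\xi+r]$, and $kI$ is the closed concentric dilate of $I$.

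## 2. A common reduction

We use two results of [BCPV]. Let $\Delta_L$ have a smooth symbol adapted to $\frac54L$ and equal to 1 on $\frac65L$. If $b$ is supported in $J_0=[-\frac12,\frac12]$, then by [BCPV, Proposition 4.2]
$$\sum_{L\in\Lambda_\tau,\,|L|\ge1}\Big(\|\Delta_Lb\|_{L^1(3J_0)}^2+\|\Delta_Lb\|_{L^2(\mathbb R\setminus3J_0)}^2\Big)\lesssim\|b\|_\Phi^2,$$
where $\|\cdot\|_\Phi$ is the Luxemburg norm. By [BCPV, §6.1.2] and Khintchine's inequality, also for Hilbert-valued $b$,
$$\Big\|\Big(\sum_L|\Delta_Lb|^2\Big)^{1/2}\Big\|_p\lesssim(p-1)^{-1-\tau/2}\|b\|_p,\qquad1<p\le2.\tag{1}$$

Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $J_0$ and spectrum in $[-\frac1{10},\frac1{10}]$. For $|L|\ge1$ put $b_L=\psi\Delta_L(b/\psi)$. Then $\hat b_L=\hat b$ on $L$, so
$$\sum_{|L|\ge1}\sup_L|\hat b|^2\lesssim\|b\|_\Phi^2.\tag{2}$$

Take $\alpha=1$. Let $J$ range over the maximal dyadic intervals on which $\Phi(|f|)$ has average greater than 1. These averages are at most 2. Put $E=\bigcup J$, $f_J=f1_J$ and $\delta_J=1/|J|$, and let $c_J$ be the centre of $J$. Both $|E|$ and $\|f1_{E^c}\|_2^2$ are at most $\int\Phi(|f|)$. By $L^2$ approximation, assume that only finitely many $J$ occur and that $m$ is supported on finitely many $L$.

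Define the Hilbert-valued function
$$\mathbf b_J(x)=\big(x^ie(-\sigma x)f_J(c_J+|J|x)\big)_{0\le i\le3,\ |\sigma|\le40},$$
with the $L^2$ norm in $(i,\sigma)$, and put $\beta_J(\xi)=|\widehat{\mathbf b}_J(|J|\xi)|$. By (2) and the dyadic dilation invariance of $\Lambda_\tau$,
$$\sum_{|L|\ge\delta_J}\sup_L\beta_J^2\lesssim1.\tag{3}$$
The same holds at lower lacunary orders.

For each $J$, let $\omega$ range over the dyadic intervals of length $\delta_J$. Take a smooth partition of unity $\phi_\omega$ adapted to $2\omega$. By Sobolev embedding,
$$\big|\partial^i\big(e(c_J\xi)\phi_\omega\hat f_J\big)\big|\lesssim|J|^{1+i}\beta_J(\theta)\quad(i\le2)\qquad\text{if }2\omega\subset B(\theta,40\delta_J).\tag{4}$$
Write $\beta_J(\omega)$ for the value at the centre of $\omega$.

The next lemma is in the spirit of the multi-frequency decomposition of [NOT].

**Lemma 1.** For vectors $a_{J,\omega}\in\ell^2$,
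$$\Big\|\sum_{J,\omega}a_{J,\omega}\phi_\omega(D)f_J\Big\|_{L^2(\ell^2)}^2\lesssim|E|\sup_J\sum_\omega|a_{J,\omega}|^2\beta_J(\omega)^2.$$

*Proof.* Normalize the supremum to 1, and let $u_J$ be the $J$-th summand. Plancherel and (4) give $\int|u_J|^2(1+\delta_J|x-c_J|)^2\lesssim|J|$. Hence $|\langle u_J,h\rangle|\lesssim\int_J(\mathcal M|h|^2)^{1/2}$. By Kolmogorov's inequality, the sum over $J$ is $O(|E|^{1/2}\|h\|_2)$. ∎

Call $\omega$ *interior* if $3\omega\subset\overline L$ for some $L\in\Lambda_\tau$. Any other $\omega$ either touches the origin, or is the first or last subinterval of its length in a member of $\Lambda_1\cup\dots\cup\Lambda_\tau$. By (3) and Lemma 1, these other intervals contribute $O(|E|^{1/2})$ in $L^2$ to $m(D)f$. From now on, sums of the $\phi_\omega$ run over interior intervals.

**Lemma 2.** Suppose Lipschitz functions $q_\omega$ satisfy $|m-q_\omega|+|\omega||q_\omega'|\le\eta_\omega$ a.e. on $2\omega$, and $\sum_{\omega\subset L}\eta_\omega^2\lesssim1$ for every $L$. Then $q=\sum q_\omega\phi_\omega$ satisfies $\|q(D)f_J\|_{L^1(\mathbb R\setminus3J)}\lesssim|J|$.

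*Proof.* Normalize $J=J_0$. The identity
$$q'=\sum q_\omega'\phi_\omega+\sum(q_\omega-m)\phi_\omega'+m\sum\phi_\omega'$$
gives $\int_L|q'|^2\lesssim1$. Expanding $1/(x-y)$ for $|x|>3/2$, we get
$$q(D)f_J(x)=c\sum_{j\ge0}x^{-j-1}q'(D)(y^jf_J)(x).$$
By (2), $\|q'(D)(y^jf_J)\|_2\lesssim2^{-j}$. Apply Cauchy–Schwarz. ∎

For any such choice of the $q_\omega$, we therefore have
$$|\{|m(D)f|>1\}|\lesssim\int\Phi(|f|)+|\{|F|>\tfrac12\}|,\qquad F=\sum_{J,\omega}\big((m-q_\omega)\phi_\omega\big)(D)f_J.\tag{5}$$

## 3. The classes $Q_2$ and $C^{1/2}$

**Proof of Theorem 1(a).** For an interior $\omega\subset L$, choose $I(\omega)\supset\nu_L(2\omega)$ with
$$|I(\omega)|\lesssim\operatorname{diam}\nu_L(2\omega)+|\omega|/|L|.$$
Then $\sum_{\omega\subset L}|I(\omega)|\lesssim1$, so Lemma 2 applies with $q_\omega=c_{L,I(\omega)}$. Put
$$\gamma_{L,I}=|I|^{-1/2}(m-c_{L,I})1_{\nu_L^{-1}(I)}.$$
Since $\sum_{L,I}|\gamma_{L,I}|^2\le1$, the map $(u_{L,I})\mapsto\sum\gamma_{L,I}(D)u_{L,I}$ is a contraction from $L^2(\ell^2)$ to $L^2$. It produces $F$ from
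$$u_{L,I}=\sum_J\sum_{\omega\subset L,\ I(\omega)=I}|I|^{1/2}\phi_\omega(D)f_J.$$
Lemma 1 and (3) give $\|F\|_2^2\lesssim|E|$. ∎

**Proof of Theorem 1(b).** Let $m=\sum\lambda_am_a$, with $m_a=\sum_Kc_{a,K}1_K$, be as in the definition of $R_2$. Let $\mu$ put mass $\frac12\lambda_a|c_{a,K}|^2$ at each endpoint of each $K$, and set $\nu(\xi)=\mu(-\infty,\xi)$. The interior $U_I$ of $\nu^{-1}(I)$ has $\mu(U_I)\le|I|$. If $U_I\neq\emptyset$, put $c_I=\sum_{a,\,K\supset U_I}\lambda_ac_{a,K}$.

Fix $\xi$ that is not an endpoint of any $K$ or $\nu^{-1}(I)$. For $I\ni\nu(\xi)$, let $A_I$ consist of those $a$ for which $\lambda_am_a(\xi)\ne0$ and the interval $K\ni\xi$ has an endpoint in $U_I$. Then
$$m(\xi)-c_I=\sum_{a\in A_I}\lambda_am_a(\xi),\qquad\sum_{a\in A_I}\lambda_a|m_a(\xi)|^2\le2|I|.$$
Let $p_k$ be the total weight $\sum\lambda_a$ of those $a$ whose last occurrence in an $A_I$ is in generation $k$. For $I$ of generation $n$, Cauchy–Schwarz gives
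$$|I|^{-1/2}|m(\xi)-c_I|\lesssim\sum_{k\ge n}2^{(n-k)/2}p_k^{1/2}.$$
Since $\sum p_k\le1$, the right side has bounded $\ell^2$ norm. Thus $R_2\subset Q_2$.

For $m\in V_2^a$, let $\nu$ be its running $\Psi_a$-variation. The squared oscillation of $m$ on $\nu^{-1}(I)$ is $O(|I|(n+1)^{-a})$ in generation $n$. So $m\in Q_2$ if $a>1$.

Finally, $m=\sum_{n\ge1}n^{-1}2^{-n/2}\cos(2\pi2^n\xi)$ has modulus of continuity $O(\sqrt t/\log(e/t))$, so it lies in $V_2^2$ on $[0,1]$. The functions $h_N=\sum_{n\le N}2^{-n/2}\sin(2\pi2^n\xi)$ have uniformly bounded quadratic variation. If $m$ were in $R_2$, then $\int_0^1mh_N'$ would be bounded. But this integral equals $\pi\sum_{n\le N}1/n$. ∎

**Proof of $(W_1)$ in Theorem 3.** Select the intervals $J$ using $\Phi_1$ in place of $\Phi$. On $L$, let $m_n$ be the piecewise linear interpolant of $m$ at spacing $2^{-n}|L|$, and put $d_n=m_{n+1}-m_n$. Then $|d_n|\lesssim2^{-n/2}$ and $|d_n'|\lesssim2^{n/2}/|L|$. Take $q_\omega=m_k$, where $2^k=|L|/|\omega|$. Then
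$$F=\sum_{J,\omega}\sum_{s\ge0}(d_{k+s}\phi_\omega)(D)f_J.$$
For fixed $n=k+s$, Lemma 1 and (3) bound the terms with $2^s>n^3$ by $Cn^{-3/2}|E|^{1/2}$ in $L^2$. This is summable in $n$.

For the remaining terms, normalize $J=J_0$. Let $G_s=\sum d_{k+s}\phi_\omega$, summed over the $\omega$ with $k+s\ge2^{s/3}$, and put $H_s=2^{2^{s/3}/4}$. On $L$ we have $|G_s|+2^{-s}|G_s'|\lesssim2^{-(k+s)/2}$. The inequality $\|u\|_1^2\lesssim\|\hat u\|_2\|\hat u'\|_2$, with (2) or Plancherel, gives
$$\|G_s(D)b\|_1\lesssim\min\big(\|b\|_\Phi,\ 2^{s/2}H_s^{-2}\|b\|_2\big)$$
for $b$ supported in $J_0$. Splitting $f_J$ at height $H_s$, we obtain
$$\sum_s\|G_s(D)f_J\|_1\lesssim\sum_s\Big(2^{s/2}H_s^{-1}+\int_{|f_J|>H_s}\Phi(|f_J|)\Big)\lesssim1+\int\Phi_1(|f_J|)\lesssim1.$$
So these terms contribute $O(|E|)$ in $L^1$. ∎

## 4. Proof of Theorem 2

It suffices to prove, for large integers $M$, that
$$|\{|m(D)f|>1\}|\lesssim(\log M)^9\int\Phi(|f|)\qquad\text{if }|f|\le2^M.\tag{6}$$
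Indeed, split a general $f$ into pieces $f_j$ on which $2^j\le\log\log(e^e+|f|)<2^{j+1}$. Apply (6) to $2(j+1)^2f_j$ and sum over $j\ge0$.

Put $R=\lceil C_0\log_2M\rceil$ and $\varepsilon=2^{-R}$. The constant $C_0$ is large compared with the exponents $C$ below, which do not depend on it.

We will split $m$ into $M$ levels of Calderón–Zygmund pieces. Summing the levels directly loses a power of $M$. Lemmas 3–7 reduce this loss to a power of $R$.

### 4.1. Frequency cells

Fix $L$ and write $m_L=m1_L$. After truncating near the endpoints and mollifying, we may assume
$$|m_L(\xi)-m_L(\eta)|^2\lesssim\mu[\xi,\eta]\qquad(\xi<\eta)$$
for a nonatomic probability measure $\mu=\mu_L$ on $L$. To obtain $\mu$, mollify and normalize the Stieltjes measure of the running quadratic variation.

Define positive 1-Lipschitz functions by
$$\rho_0=|L|,\qquad\rho_{n+1}(\xi)=\max\{r\le\tfrac34\rho_n(\xi):\mu B(\xi,r)\le2^{-n-1}\}.$$
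If $\rho_{n+1}(\xi)<\frac34\rho_n(\xi)$, then $\mu B(\xi,\rho_{n+1}(\xi))=2^{-n-1}$.

For dyadic $\omega\subset L$, let $n(\omega)$ be the least $n\ge0$ with $\min_{2\omega}\rho_{n+1}\le|\omega|$. Then
$$\rho_{n(\omega)}\ge|\omega|\ \text{ and }\ \rho_{n(\omega)+1}\le3|\omega|\ \text{ on }2\omega,\qquad\sum_{\omega\subset L,\,|\omega|=\delta}2^{-n(\omega)}\lesssim1.\tag{7}$$
To prove the last bound, put $n=n(\omega)+1$ and take $\xi\in2\omega$ with $\rho_n(\xi)\le\delta$. Let $i\le n$ be maximal with $\rho_n(\xi)=(3/4)^i\rho_{n-i}(\xi)$. Then $\mu B(\xi,2\rho_{n-i}(\xi))\ge2^{i-n}$. Thus $2^{-n}\le\sum_i2^{-i}\mu(6(4/3)^i\omega)$, which has bounded sum over $\omega$.

The *cells of level $n$* are the maximal dyadic intervals $\Omega$ with $1000|\Omega|\le\inf_\Omega\rho_n$. Cells are always labelled by $L$ and their level. On $2\Omega$ we have $999|\Omega|\le\rho_n\le2003|\Omega|$. So adjacent cells have length ratio at most 2, the intervals $10\Omega$ have bounded overlap at each level, and
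$$\mu_\Omega:=\mu(10\Omega)\le2^{-n}.$$

Let $\rho_\Omega$ be the minimum of $\rho_{n+1}$ on $2\Omega$, attained at $\theta_\Omega$. Then
$$\max(\rho_\Omega,\tfrac12|\xi-\theta_\Omega|)\le\rho_{n+1}(\xi)\le\rho_\Omega+|\xi-\theta_\Omega|\qquad(\xi\in2\Omega).\tag{8}$$
Indeed, if the lower bound failed, the balls of radius $\frac12|\xi-\theta_\Omega|$ about $\xi$ and $\theta_\Omega$ would each have mass greater than $2^{-n-1}$, although both lie in $10\Omega$.

Define the *core* $\Theta_\Omega=L\cap10\Omega\cap B(\theta_\Omega,10\rho_\Omega)$. Then $\mu(\Theta_\Omega)\ge\mu_\Omega/2$. For if $\rho_\Omega\ge|\Omega|$, the core is $L\cap10\Omega$; otherwise $B(\theta_\Omega,\rho_\Omega)$ has mass $2^{-n-1}$.

A cell $\Omega'$ of level $n+1$ is a *child* of $\Omega$ if $2\Omega'$ meets $2\Omega$. In that case $|\Omega'|\le2|\Omega|$. A *chain* is a sequence $\Omega_0,\dots,\Omega_k$ of successive children, starting at level 0. Let $r_n$ be the value of $\rho_n$ at the centre of $\Omega_n$. Successive centres differ by at most $0.003r_n$. Therefore
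$$r_{n+1}\le\tfrac45r_n,\qquad10\Omega_k\subset B(\text{centre of }\Omega_n,\,0.02r_n)\quad(n\le k).\tag{9}$$
In particular $|\rho_n-r_n|\le0.02r_n$ on $10\Omega_k$.

At each level choose the usual sine–cosine bell functions $\chi_\Omega$, supported in $2\Omega$, with $\sum\chi_\Omega^2=1$. Build them from a fixed Gevrey-2 step function. After rescaling, their Fourier transforms then decay uniformly like $\exp(-c|x|^{1/2})$.

Put $m_n=\sum_\Omega m_L(\text{centre of }\Omega)\chi_\Omega^2$, summed over level $n$, and $d_n=m_{n+1}-m_n$. Then
$$|m_L-m_n|+\rho_n|m_n'|\lesssim2^{-n/2},\qquad|\partial^jd_n|\lesssim_j\mu_\Omega^{1/2}\rho_{n+1}^{-j}\ \text{ on }2\Omega.$$
By (8), we can write $\chi_\Omega d_n=\mu_\Omega^{1/2}\gamma_\Omega$ with $\gamma_\Omega$ supported in $2\Omega$ and
$$d_n=\sum_\Omega\mu_\Omega^{1/2}\chi_\Omega\gamma_\Omega,\qquad|\partial^j\gamma_\Omega|\lesssim_j(\rho_\Omega+|\xi-\theta_\Omega|)^{-j}.\tag{10}$$

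### 4.2. The main terms

By (7), Lemma 2 applies with $q_\omega=m_{n(\omega)}$. Thus
$$F=\sum_{J,\omega}\sum_{n\ge n(\omega)}(d_n\phi_\omega)(D)f_J.$$
Apply Lemma 1 for each fixed $n$. Plancherel gives $\sum_\omega\beta_J(\omega)^2\lesssim2^M$, so the terms with $n\ge M$ have total $L^2$ norm $O(|E|^{1/2})$. By (3) and (7), the terms with $n(\omega)+R<n<M$ have total norm $O(M\varepsilon^{1/2}|E|^{1/2})$.

What remains is
$$\sum_{J,\Omega}\mu_\Omega^{1/2}(\chi_\Omega\gamma_\Omega)(D)u_{J,\Omega},\qquad u_{J,\Omega}=\sum_\omega\phi_\omega(D)f_J.\tag{11}$$
Here $\Omega$ has level $n<M$ and $\mu_\Omega>0$. The last sum is over interior $\omega\subset L$ with $2\omega\cap2\Omega\ne\emptyset$ and $n-R\le n(\omega)\le n$. We keep only pairs $(J,\Omega)$ for which such an $\omega$ exists.

For these pairs, (7) and (8) give $\rho_\Omega\le3\delta_J$, and $2\omega\subset B(\theta,40\delta_J)$ for all $\theta\in\Theta_\Omega$. Hence $u_{J,\Omega}$ has $O(1)$ summands, and each satisfies (4) with
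$$\beta_{J,\Omega}:=\inf_{\Theta_\Omega}\beta_J$$
in place of $\beta_J(\theta)$. For fixed $\omega$ and $n$, the relevant cores lie in $80\omega$ and have bounded overlap. Each $\omega$ uses at most $R+1$ levels. So (3) yields
$$\sum_\Omega\mu_\Omega\beta_{J,\Omega}^2\lesssim R\qquad\text{for each }J.\tag{12}$$

Attach to a chain the intervals of dyadic scales
$$\Gamma_n=2^{\mathbb Z}\cap[\varepsilon^3\rho_{\Omega_n},\,2r_{\max(n-R,0)}].$$
Their maxima are nonincreasing. By (7) and (9), $\delta_J\in\Gamma_n$ whenever $(J,\Omega_n)$ occurs in (11).

### 4.3. Each $f_J$ sees few scales

The following entropy argument is inspired by Chang's lemma [Ch] and its entropic proof [IMR].

Fix $J$ and rescale so that $\delta_J=1$. Put $\mathbf b_L=\psi\Delta_L(\mathbf b_J/\psi)$ and $S=(\sum_{|L|\ge1}|\mathbf b_L|^2)^{1/2}$. For $p=1+1/M$ we have $\|\mathbf b_J\|_p\lesssim1$. By (1) and the decay of $\psi$,
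$$\|S\|_1\le\sum_{k\in\mathbb Z}\|S\|_{L^p[k,k+1]}\le M^C.$$
Let $\mathbb E_t$ average over dyadic intervals of length $1/t$. For dyadic $t\ge1$ put
$$H_t=\int\mathbb E_tS\,\log\frac{\mathbb E_tS}{\mathbb E_1S}.$$
By Jensen's inequality, $H_t$ is nondecreasing and $0\le H_t\le p'\sum_k\|S\|_{L^p[k,k+1]}\le M^C$.

Partition the dyadic scales from 1 to $\max|L|$ into $O(1/\varepsilon)$ blocks $[s,t]$ with $H_t-H_s\le\varepsilon M^C$. Adding the two unbounded blocks gives a partition $\Pi_J$ of $2^{\mathbb Z}$.

Let $\omega_t(\theta)$ be the dyadic interval of length $t$ containing $\theta$. Call $\theta\in L$ *bad for $J$* if one of the following holds for some block $[s,t]$ with $1\le s\le|L|$, after replacing $t$ by $\min(t,|L|)$:

1. $\mu(\omega_s(\theta))\le\varepsilon^2\mu(\omega_t(\theta))$;
2. $\mu(\omega_t(\theta))\le\varepsilon^22^{-n(\omega_t(\theta))}$;
3. $\displaystyle\sum_{|\omega|=\varepsilon^{-3}t,\ \mu(\omega)>0}\Big(\frac{\mu(\omega)}{\mu(\operatorname{conv}(\omega\cup\{\theta\}))}\Big)^2>C_1R$.

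Here $C_1$ is a large absolute constant. Call $(J,\Omega)$ *bad* if every point of $\Theta_\Omega$ is bad for $J$, and *good* otherwise.

**Lemma 3.** For each $J$, $\ \sum_{\Omega:\,(J,\Omega)\text{ bad}}\mu_\Omega\beta_{J,\Omega}^2\le\varepsilon M^C$.

*Proof.* The cores have total overlap $O(M)$, and there are $O(1/\varepsilon)$ blocks. So it suffices to prove
$$\sum_L\int_{\mathcal B_L}\beta_J^2\,d\mu_L\le\varepsilon^2M^C,$$
where $\mathcal B_L$ is the set defined by one block and one condition.

For condition 2, $\mu(\mathcal B_L)\lesssim\varepsilon^2$ by (7). For condition 3, change variables by the distribution function of $\mu$. The sum is then at most $\sum_I(\mathcal M1_I)^2$ for disjoint intervals $I\subset[0,1]$. This function is exponentially integrable [FS], so again $\mu(\mathcal B_L)\lesssim\varepsilon^2$. In both cases (3) finishes the proof.

Condition 1 is unaffected by the truncation of $t$. Let $X=\{\mathbb E_tS>2\mathbb E_sS\}$. The function $u\log u-u+1$ is nonnegative, and at least $u/6$ for $u\ge2$. Hence $\int_XS\le6(H_t-H_s)$. By Minkowski's inequality,
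$$\sum_L\|\mathbf b_L1_X\|_1^2\le\varepsilon^2M^C.$$

To treat $X^c$, take $h\in L^2(\mu)$ supported in $\mathcal B_L$, and put $h_\omega=(h1_\omega\mu)^\vee$. Let $|\omega|=t$ and let $I$ be dyadic of length $1/s$. Then
$$\sum_{I'\subset I,\,|I'|=1/t}|I'|\sup_{I'}|h_\omega|^2\lesssim|I|\sum_{\omega'\subset\omega,\,|\omega'|=s}\|h_{\omega'}\|_\infty^2\le|I|\,\varepsilon^2\mu(\omega)\|h1_\omega\|_{L^2(\mu)}^2.$$
For the first inequality, multiply by the copy of $\psi$ adapted to $I$, and use the Plancherel–Pólya sampling inequality and then orthogonality. The second is Cauchy–Schwarz with condition 1.

Off $X$ we have $\mathbb E_tS\le2\mathbb E_sS$. Summing over $I$, and then using the triangle inequality and Cauchy–Schwarz in $\omega$, gives
$$\|(h\mu)^\vee\|_{L^2(S1_{X^c})}\lesssim\varepsilon\|S\|_1^{1/2}\|h\|_{L^2(\mu)}.$$
By duality,
$$\int_{\mathcal B_L}|\widehat{\mathbf b_L1_{X^c}}|^2d\mu\lesssim\varepsilon^2\|S\|_1\int\frac{|\mathbf b_L|^2}{S}.$$
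The sum over $L$ is $O(\varepsilon^2\|S\|_1^2)$. Since $\beta_J=|\widehat{\mathbf b}_L|$ on $L$, we are done. ∎

**Lemma 4.** If $\Omega_0,\dots,\Omega_k$ is a chain and $(J,\Omega_k)$ is good, then each block of $\Pi_J$ meets $O(R)$ of $\Gamma_0,\dots,\Gamma_k$.

*Proof.* Choose $\theta\in\Theta_{\Omega_k}$ that is not bad. Only $O(R)$ of the $\Gamma_n$ contain scales above $|L|$. A $\Gamma_n$ containing a scale below $\delta_J$ also contains $\delta_J$, since $\max\Gamma_n\ge\max\Gamma_k\ge\delta_J$. So it suffices to consider a truncated block $[s,t]$ as above. Put $t'=\varepsilon^{-3}t$. If $\Gamma_n$ meets the block, then $\rho_{\Omega_n}\le t'$ and $r_{\max(n-R,0)}\ge s/2$.

First consider those $n$ with $|\Omega_n|\le t'$. By (9), all but $O(R)$ of them satisfy $s\le\rho_n(\theta)\le t$. For these, $n\ge n(\omega_t(\theta))$ and
$$2^{-n}\ge\mu(\omega_s(\theta))>\varepsilon^42^{-n(\omega_t(\theta))}.$$
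This leaves at most $4R$ values.

Now suppose $|\Omega_n|>t'$. Then $B(\theta_{\Omega_n},\rho_{\Omega_n})$ has mass $2^{-n-1}$. It therefore meets a dyadic $\omega$ of length $t'$ with $\mu(\omega)\ge2^{-n}/6$. By (9), $\operatorname{conv}(\omega\cup\{\theta\})$ lies in $B(\theta,\rho_n(\theta))$, so it has mass at most $2^{-n}$. Each such $\omega$ serves at most three values of $n$ and contributes at least $1/36$ to the sum in condition 3. So again there are $O(R)$ values. ∎

### 4.4. A weighted estimate for one cell

Let $E_\Omega$ be the union of the $J$ for which $(J,\Omega)$ is good. Define, with $Q$ ranging over open intervals,
$$w_\Omega(x)=\sup\Big\{\frac{|E_\Omega\cap Q|}{|Q|}:\ Q\ni x,\ \varepsilon^2\rho_\Omega\le\frac1{|Q|}\le|\Omega|\Big\}.$$

**Lemma 5.** With sums over the good pairs $(J,\Omega)$ for a fixed $\Omega$,
$$\Big|\Big\langle\gamma_\Omega(D)\sum_Ju_{J,\Omega},h\Big\rangle\Big|^2\lesssim R^3\Big(\sum_J\beta_{J,\Omega}^2|J|\Big)\int|h|^2(w_\Omega+\varepsilon).$$
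The same holds for the bad pairs, with $w_\Omega$ replaced by 1.

*Proof.* Group the $J$ into dyadic intervals $I$ of a fixed length comparable to $1/(\varepsilon\rho_\Omega)$. By (4), (10) and two integrations by parts,
$$|\gamma_\Omega(D)u_{J,\Omega}(x)|\lesssim\beta_{J,\Omega}|J|\rho_\Omega^{-1}|x-c_J|^{-2}.$$
So the parts outside the respective $3I$ are together dominated by $C\varepsilon$ times a Poisson average of $\sum_J\beta_{J,\Omega}1_J$. This is acceptable.

For the other parts put $h_I=\overline{\gamma_\Omega}(D)(h1_{3I})$. By (4),
$$|\langle u_{J,\Omega},h_I\rangle|\lesssim\beta_{J,\Omega}\int_J\mathcal Mh_I.$$
Let $P$ be the Poisson kernel at scale $1/|\Omega|$, and put $v=(\mathcal M(P*1_{E_\Omega\cap I}))^{1-1/R}$. By [CR], $[v]_{A_1}\lesssim R$. On $3I$ we have $v\lesssim w_\Omega^{1-1/R}\lesssim w_\Omega+\varepsilon$.

Since $h_I$ has spectrum in $2\Omega$, we have $|h_I|\lesssim P*|h_I|$, and so $(\mathcal Mh_I)^2\lesssim P*(\mathcal Mh_I)^2$. Also $P*1_{E_\Omega\cap I}\le v$. Therefore
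$$\int_{E_\Omega\cap I}(\mathcal Mh_I)^2\lesssim\int(\mathcal Mh_I)^2v\lesssim R\int|h_I|^2v\lesssim R^3\int_{3I}|h|^2v.$$
The second step is the Fefferman–Stein inequality. The third is the linear $A_2$ bound [H], which applies because (10) makes $\gamma_\Omega(D)$ a modulated Calderón–Zygmund operator. Sum over $I$ and apply Cauchy–Schwarz. Goodness was not used, so the last assertion follows too. ∎

### 4.5. A weighted Bessel inequality

Put $g_\Omega=\chi_\Omega(D)g$ and $A=C_2R^2$, with $C_2$ large. Define recursively
$$V_\Omega=w_\Omega+U_\Omega,\qquad U_\Omega(x)=\sup\{V_{\Omega'}(y):\Omega'\text{ a child of }\Omega,\ |x-y|\le A/|\Omega'|\},$$
with $U_\Omega=0$ at level $M-1$. Then $V_\Omega\le M$. By (9), $V_\Omega=0$ unless $2\Omega\subset2L$.

**Lemma 6.** For each $L$,
$$\sum_\Omega\int|g_\Omega|^2w_\Omega\le\sum_{\Omega\text{ of level }0}\int|g_\Omega|^2V_\Omega+C\varepsilon M^2\|\hat g1_{2L}\|_2^2.$$

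*Proof.* We may assume $\hat g$ is supported in $2L$. Write $\mathcal E_n(V)=\sum\int|g_\Omega|^2V_\Omega$, summed over level $n$. By telescoping, it suffices to show
$$\mathcal E_{n+1}(V)\le\mathcal E_n(U)+C\varepsilon M\|g\|_2^2.$$
Fix $u\in(0,M)$, and put $X_\Omega=\{U_\Omega>u\}$ and $Y_{\Omega'}=\{V_{\Omega'}>u\}$. After squaring and integrating in $u$, it is enough to prove
$$\mathcal E_{n+1}(1_Y)^{1/2}\le\mathcal E_n(1_X)^{1/2}+C\varepsilon\|g\|_2.\tag{13}$$

Split $g=g^1+g^2$, where
$$g^1=\sum_\Omega\chi_\Omega(D)(1_{X_\Omega}g_\Omega),\qquad g^2=\sum_\Omega\chi_\Omega(D)(1_{X_\Omega^c}g_\Omega).$$
Since $\sum\chi_\Omega^2=1$, we have $\|g^1\|_2^2\le\mathcal E_n(1_X)$. This gives the first term of (13).

If $\Omega'$ is a child of $\Omega$, then $\operatorname{dist}(Y_{\Omega'},X_\Omega^c)\ge A/|\Omega'|$. So $g^2$ contributes only through the tails of the kernels of $\chi_\Omega\chi_{\Omega'}$.

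Let $k$ be the inverse Fourier transform of $\xi\mapsto(\chi_\Omega\chi_{\Omega'})(\theta_\Omega+|\Omega'|\xi)$. By (8), this symbol has uniformly bounded support and uniform Gevrey bounds. Thus $|k|+|k'|\lesssim\varepsilon(1+|x|)^{-3}$ for $|x|\ge A/2$. Modify $k$ on $|x|<A$ so that this bound holds everywhere and $\int k=0$. This does not change the contribution on $Y_{\Omega'}$. The modified symbol is bounded by
$$C\varepsilon\min\Big(\frac{|\xi-\theta_\Omega|}{|\Omega'|},\frac{|\Omega'|}{|\xi-\theta_\Omega|}\Big).$$
By (8), $\Omega$ has $O(1)$ children of each length, so the squares of these symbols sum to $O(\varepsilon^2)$. Each child has $O(1)$ parents. Plancherel now bounds the contribution of $g^2$ by $C\varepsilon\|g\|_2$. ∎

### 4.6. Bounding all chains at once

**Lemma 7.** There is a set $Z$ with $|Z|\lesssim\varepsilon|E|$ such that $V_\Omega\lesssim R^5$ off $Z$, for every $L$ and every cell $\Omega$ of level 0.

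*Proof.* By (9), $V_\Omega(x)$ is a supremum of sums $\sum_nw_{\Omega_n}(x+y_n)$ along chains, with $|y_n|\lesssim R^2/|\Omega_n|$. Enlarge the averaging intervals by a factor $O(R^2)$ so that they contain $x$ and belong to one of three shifted dyadic grids. It then suffices to prove, for one grid and off an exceptional set, that
$$\sum_n\frac{|E_{\Omega_n}\cap Q_n|}{|Q_n|}\lesssim R^3.\tag{14}$$
Here $n$ runs over any subset of the levels of a chain, and the $Q_n\ni x$ are grid intervals with $1/|Q_n|\in\Gamma_n$.

*Selecting scales.* We construct finite sets $\Sigma(Q)\subset2^{\mathbb Z}$, going from large grid intervals to small ones. Start $\Sigma(Q)$ as the set of the parent of $Q$. Suppose there is a scale $s$ such that the $J$ whose $\Pi_J$-block containing $s$ misses $\Sigma(Q)$ cover more than $\varepsilon^2|Q|$ of $Q$. Then add $s$, and repeat. Nothing is added for very large $Q$.

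At a given point of $J$, each block of $\Pi_J$ is newly hit at most once. Hence
$$\sum_Q|Q|\cdot\#\{\text{scales added at }Q\}\lesssim\varepsilon^{-3}|E|.\tag{15}$$
Put into $Z$ every $Q$ with $\#\Sigma(Q)>\varepsilon^{-4}$. By (15), their union has measure $O(\varepsilon|E|)$.

Now let $Q^*$ be any other interval at which a scale is added. Partition $2^{\mathbb Z}$ into *pieces* $K$: the points of $\Sigma(Q^*)$ and the complementary gaps. The sets $E(K)=Q^*\cap\bigcup_{\delta_J\in K}J$ are disjoint, and there are $O(2^{4R})$ of them.

For $p\ge2q$, the dyadic maximal operator $\mathcal M_d$ has norm $O(pq')$ on $L^p(\ell^q)$. This follows by duality from $\|\mathcal M_dh\|_{L^q(w)}\le q'\|h\|_{L^q(\mathcal M_dw)}$. Take $q=1+1/R$, so that the $\ell^1$ and $\ell^q$ norms over the pieces are comparable, and take $p=4R$. Chebyshev's inequality gives
$$\sum_K\mathcal M_d1_{E(K)}\lesssim R^2\tag{16}$$
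outside a set of measure $\varepsilon^4|Q^*|$. Add these sets to $Z$. By (15), we still have $|Z|\lesssim\varepsilon|E|$.

*Proof of (14).* Terms of size at most $\varepsilon$ contribute at most 1. Let $k$ be the last index of a larger term, and put $Q=Q_k$. Since $E_{\Omega_k}\ne\emptyset$, Lemma 4 shows that each scale lies in $O(R)$ of $\Gamma_0,\dots,\Gamma_k$. If $n\le k$ and $Q_n\supset Q$, then $1/|Q|\in\Gamma_n$. So these terms contribute $O(R)$.

Put $s_n=\max\Gamma_n$. We have $|E_{\Omega_k}\cap Q|>\varepsilon|Q|\ge M\varepsilon^2|Q|$. By the stopping rule, there is a $J\subset E_{\Omega_k}$ whose blocks containing $s_0,\dots,s_k$ all meet $\Sigma(Q)$. Let $Q^*\supset Q$ be the interval at which the last scale of $\Sigma(Q)$ was added.

Each piece $K$ meets only $O(R)$ of $\Gamma_0,\dots,\Gamma_k$. We already know this for points. If $\Gamma_n$ meets a gap $K$, there are two possibilities. Either $\Gamma_n$ contains the scale just above $K$, or $s_n\in K$. In the second case $s_n$ lies in one of the at most two blocks of $\Pi_J$ that meet both $K$ and $\Sigma(Q)$. Lemma 4 handles both cases.

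Since $\delta_{J'}\in\Gamma_n$ for every $J'\subset E_{\Omega_n}$, the terms with $Q_n\subset Q$ sum to at most $CR\sum_K\mathcal M_d1_{E(K)}(x)$. Now apply (16). ∎

### 4.7. Conclusion

Split (11) as $F_{\rm bad}+F_{\rm good}$. The intervals $2L$ have bounded overlap, so $\sum_\Omega\|g_\Omega\|_2^2\lesssim M\|g\|_2^2$ over the cells in (11). Lemmas 3 and 5 give
$$\|F_{\rm bad}\|_2^2\lesssim R^3\varepsilon M^{C}|E|\lesssim|E|.$$

The square function formed from the level-0 cells with $2\Omega\subset2L$, over all $L$, is bounded on $L^2$ and $L^4$ by [RdF]. Lemmas 6 and 7, with $V_\Omega\le M$ on $Z$, therefore give
$$\sum_\Omega\int|g_\Omega|^2(w_\Omega+\varepsilon)\lesssim R^5\|g\|_2^2+M|Z|^{1/2}\|g\|_4^2.$$
Combining this with Lemma 5 and (12),
$$|\langle F_{\rm good},g\rangle|^2\lesssim R^9|E|\big(\|g\|_2^2+|E|^{1/2}\|g\|_4^2\big).$$
Take $g=1_G\operatorname{sgn}F_{\rm good}$ with $G=\{|F_{\rm good}|>1/4\}$. This yields $|G|\lesssim R^9|E|$. By (5), estimate (6) and Theorem 2 follow. ∎

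## 5. Counterexamples

We use two standard principles.

*Uniform boundedness.* The classes $C^{1/2}$ and $V_2^1$ of order $\tau$ are Banach spaces. Apply Banach–Steinhaus, with convergence in measure on $[-2,2]$ as the target topology. To disprove $(W_b)$ locally for a single multiplier, it then suffices to find uniformly bounded multipliers $m$, and bounded $f$ supported in $[0,1]$ with $\int\Phi_b(|f|)\le1$, such that $|m(D)f|$ is arbitrarily large on a subset of $[-2,2]$ of measure $\gtrsim1$.

*Random signs.* A Hilbert-valued polynomial of degree at most two in random signs has norm at least half its root mean square with probability $\gtrsim1$. This follows from hypercontractivity and the Paley–Zygmund inequality. By Fubini, a lower bound on a set of measure $\gtrsim1$ passes from $\sum_jT_jf_j$ to $(\sum_j\epsilon_jT_j)(\sum_j\epsilon_jf_j)$ for some signs. It likewise passes from a square function to some signed sum.

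### 5.1. The negative statements in Theorem 3

Let $r(k)$ be the Rudin–Shapiro sign: $-1$ raised to the number of adjacent pairs 11 in the binary expansion of $k$. Then $r(2^{i+1}a+l)=r(a)r(l)$ for $0\le l<2^i$. Classically, $\|\sum_{k<N}r(k)e(k\xi)\|_\infty\lesssim\sqrt N$.

Take a large integer $s$, and put $K=2^s$ and $n=sK$. For $0\le j<K$ define the measures
$$f_j=K^{-j-1}\sum_{0\le a<K^j}r(a)\delta_{a/K^j}.$$
There are $\asymp n^\tau$ intervals $L\in\Lambda_\tau$ in $[0,2^{3n}]$ with $|L|\ge2^{n+1}$. For each one, with centre $c_L$ and $h=2/|L|$, put
$$m_{L,j}(\xi)=(1-h|\xi-c_L|)_+\sum_{K^{-j-1}\le lh<K^{-j}/2}\frac{r(l)}l\,e(-lh\xi).$$
By partial summation, the block $2^i\le l<2^{i+1}$ has supremum $O(2^{-i/2})$. By Bernstein's inequality, all sums $\sum_j\pm m_{L,j}$ are uniformly in $C^{1/2}$ on $L$.

On $[0,1)$, let $Y_j(x)=1/\{K^jx\}$ if the fractional part $\{K^jx\}$ lies in $[1/K,1/2)$, and $Y_j(x)=0$ otherwise. Put $Y=K^{-1}\sum_jY_j$. Since $c_Lh\in\mathbb Z$, the product rule for $r$ gives
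$$O_L:=\sum_jm_{L,j}(D)f_j=e(c_Lx)\sum_{0\le k<1/h}r(k)Y(kh)\Big(\frac{\sin\pi(x/h-k)}{\pi(x/h-k)}\Big)^2.$$
The $Y_j$ are comparable to functions of distinct base-$K$ digits, with mean $\asymp s$ and second moment $O(K)$. So on the lattice $h\mathbb Z\cap[0,1)$, the mean and the root mean square of $Y$ are both $\asymp s$.

Hence $\|O_L\|_2\lesssim s$ and, by the sampling inequality, $\|O_L\|_1\gtrsim s$. The integral of $|O_L|$ outside $[-2,2]$ is $O(hs)$. Convolving each $f_j$ with $2^{4n}1_{[0,2^{-4n}]}$ changes $O_L$ by $O(2^{-n}s)$ in $L^2$, and we do so.

By the Minkowski and Paley–Zygmund inequalities, $(\sum_L|O_L|^2)^{1/2}\gtrsim n^{\tau/2}s$ on a subset of $[-2,2]$ of measure $\gtrsim1$. For suitable signs, the same holds for $|m(D)f|$, where
$$m=\sum_{L,j}\epsilon_L\epsilon_jm_{L,j},\qquad f=\sum_j\epsilon_jf_j.$$
Here $\|f\|_1\le1$ and $\|f\|_\infty\le2^{4n}$, so $\int\Phi_b(|f|)\lesssim n^{\tau/2}s^b$. Dividing $f$ by this bound disproves $(W_b)$ for $b<1$.

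For $H^1$, use only $L=[2^{n+1},2^{n+2})$. Smooth the original measures instead with a Littlewood–Paley kernel whose transform is 1 on $L$. Then $\|f\|_{H^1}\lesssim1$ and $\|m(D)f\|_{L^{1,\infty}[-2,2]}\gtrsim s$. Rescale $L$ to $[1,2)$ and apply Banach–Steinhaus, with target $L^{1,\infty}$, to the maps $m\mapsto1_Im(D)f$ for bounded intervals $I$. ∎

### 5.2. Proof of Theorem 1(c)

**A vector-valued example.** Order the binary words of length at most $M$ lexicographically, with prefixes first. Words of length $M$ are *leaves*. To every other word $v$ attach a variable $z_v\in\mathbb T$. Order the dual lattice lexicographically, with the largest $v$ most significant.

For a leaf $\lambda$, let $u_j$ be its prefix of length $M-j$. Let $p_{\lambda,j}$ be $1_{[0,1/2)}$ or $1_{[1/2,1)}$ according as the letter following $u_j$ is 0 or 1. In the second case call $j$ a *right turn*. The indicators
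$$g_\lambda(z)=\prod_{j=1}^Mp_{\lambda,j}(z_{u_j})$$
sum to 1.

Under the probability measure $\mu_\lambda=2^M|\hat g_\lambda|^2$, the coordinates $k_{u_j}$ are independent and the others vanish. Their common law $P$ has finite entropy and $\max P=P(0)=\frac12$. Put
$$\nu_\lambda(k)=\mu_\lambda\{k'<k\}+\tfrac12\mu_\lambda\{k\}.$$
For $\kappa\in\mathbb Z^j$, consider the order interval
$$C_\kappa=\{k:\ k_{u_i}=\kappa_i\text{ for }i\le j,\ \ k_v=0\text{ for all other }v>u_j\}.$$
Under the distribution function of $\mu_\lambda$, it corresponds to an interval $I_\kappa\subset[0,1]$ of length $\prod_iP(\kappa_i)$. Omit intervals of length zero. Let $t_\kappa$ be the tent of height 1 on $I_\kappa$, and define
$$c_\kappa=\prod_{i\le j}\sqrt2\,\hat p_{\lambda,i}(\kappa_i),\qquad\ell_\kappa=\log^{-1/2}(e/|I_\kappa|),\qquad h_{\lambda,j}=\sum_{\kappa\in\mathbb Z^j,\ \kappa_j=0}c_\kappa\ell_\kappa t_\kappa.$$
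We have $|c_\kappa|^2=|I_\kappa|$, and lengths at least halve along nested intervals. So every signed sum $h_\lambda=\sum_j\epsilon_jh_{\lambda,j}$ has modulus of continuity $O(t^{1/2}\log^{-1/2}(e/t))$. Its compositions with monotone maps are therefore uniformly in $V_2^1$. Also $h_\lambda(0)=h_\lambda(1)=0$.

For each leaf $\lambda'$, define a positive measure of mass $2^{-M}$ by
$$\sigma_{\lambda'}=g_{\lambda'}(z)\prod_{v<\lambda'}dz_v\prod_{v>\lambda'}\delta_0(dz_v).$$
Put $\Gamma^2=\sum_{j\le M}1/j$ and $\alpha_j=j^{-1/2}/\Gamma$. For a right turn $j$ of $\lambda$, set
$$f_{\lambda,j}=\alpha_j2^{-j/2}\sum_{\lambda'\text{ extending }u_j0}\sigma_{\lambda'},$$
and set $f_{\lambda,j}=0$ otherwise.

The last sum of measures is concentrated on $z_{u_1}=\dots=z_{u_{j-1}}=0$. Its marginal in the variables $v\le u_j$ has density $1_{[0,1/2)}(z_{u_j})\prod_{i>j}p_{\lambda,i}(z_{u_i})$. Consequently, for a right turn $j$ and $\kappa_j=0$,
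$$c_\kappa\hat f_{\lambda,j}=\tfrac12\alpha_j\hat g_\lambda\quad\text{on }C_\kappa.$$
So $O_\lambda=\sum_j(h_{\lambda,j}\circ\nu_\lambda)(D)f_{\lambda,j}$ satisfies
$$\hat O_\lambda=\hat g_\lambda\cdot\frac12\sum_{j\text{ right turn}}\alpha_j\sum_{\kappa\in\mathbb Z^j,\ \kappa_j=0}\ell_\kappa\,t_\kappa\circ\nu_\lambda.$$

The inner sum lies between 0 and $Cj^{-1/2}$. Its $\mu_\lambda$-mean is $\gtrsim j^{-1/2}$. Indeed, concavity gives $\int t_\kappa\circ\nu_\lambda\,d\mu_\lambda\ge|I_\kappa|/2$, and Jensen's inequality applies because $P$ has finite entropy.

Each $j$ is a right turn for half the leaves. Thus
$$\sum_\lambda\|O_\lambda\|_2^2\lesssim\Gamma^2,\qquad\sum_\lambda\langle O_\lambda,g_\lambda\rangle\gtrsim\Gamma.$$
Both bounds persist when every $\sigma_{\lambda'}$ is replaced by a Fejér mean of sufficiently high degree, and we make this replacement. By Paley–Zygmund, $(\sum|O_\lambda|^2)^{1/2}\gtrsim\Gamma$ on a set of measure $\gtrsim1$.

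Choose signs so that the same holds for the functions $(h_\lambda\circ\nu_\lambda)(D)f_\lambda$, where
$$f_\lambda=\sum_j\epsilon_jf_{\lambda,j}=\sum_{\lambda'}a_{\lambda'\lambda}\sigma_{\lambda'}.$$
The coefficients are real, and $\sum_\lambda a_{\lambda'\lambda}^2\le\sum_j2^{j-1}2^{-j}\alpha_j^2\le1$.

**Passing to order $\tau$.** With new torus variables $w$, form the Riesz product
$$G(z,w)=\sum_{\lambda'}\sigma_{\lambda'}(z)\prod_{i=1}^n\Big[\prod_\lambda(1+a_{\lambda'\lambda}\cos2\pi w_{\lambda,i})\prod_{l=2}^\tau(1+\cos2\pi w_{l,i})\Big].$$
Then $G\ge0$, $\int G=1$ and $\|G\|_2\le C_Me^{\tau n}$. By Jensen's inequality, $\int\Phi(G)\lesssim n^{\tau/2}$ for large $n$.

For each of the $n^\tau$ tuples $\mathbf i$, the coefficient of $e(w_{\lambda,i_1}+w_{2,i_2}+\dots+w_{\tau,i_\tau})$ in $G$ is $2^{-\tau}f_\lambda(z)$. Apply $\epsilon_{\lambda,\mathbf i}(h_\lambda\circ\nu_\lambda)(D)$ to these coefficients and discard all others. For suitable signs, the result has modulus $\gtrsim n^{\tau/2}\Gamma$ on a set of measure $\gtrsim1$.

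Now replace each variable by $Nx$, with rapidly increasing integers $N$. Assign these first to the $z_v$ in order, then to the groups $w_{\tau,\cdot},\dots,w_{2,\cdot}$, and last to the group of all $w_{\lambda,i}$. Use numbers $3\cdot2^k$ for the lowest $w$-group and powers of 2 elsewhere. As the ratios grow, the joint distribution tends to Haar measure, so both estimates persist.

Each pair $(\lambda,\mathbf i)$ gives the centre of a different interval of $\Lambda_\tau$. Around it lies an isolated, order-preserving copy of the finite $z$-spectrum. On that interval extend $\nu_\lambda$ monotonically, making it constant within $N_{\min}/4$ of each spectral point and equal to 0 or 1 away from the cluster. Put $m=\epsilon_{\lambda,\mathbf i}\,h_\lambda\circ\nu_\lambda$ there, and $m=0$ elsewhere. These multipliers are uniformly in $V_2^1$ of order $\tau$.

Let $f$ be the resulting trigonometric polynomial $G$, restricted to $[0,1]$. Since $m$ is constant on growing neighbourhoods of its frequencies, this restriction changes the output on $[0,1]$ by $o(1)$ in $L^2$ as $N_{\min}\to\infty$. After dividing $f$ by $Cn^{\tau/2}$, we have $\int\Phi(|f|)\le1$, and $|m(D)f|\gtrsim\Gamma$ on a set of measure $\gtrsim1$. Since $\Gamma\to\infty$ with $M$, the proof is complete. ∎
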